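\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,fullpage,hyperref}
\theoremstyle{definition}\newtheorem{Definition}{Definition}[section]
\newtheorem{Question}[Definition]{Question}
\theoremstyle{plain}\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{corollary}[Definition]{Corollary}
\newtheorem{lemma}[Definition]{Lemma}
\newtheorem{proposition}[Definition]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tnr}{T_{n,r}}
\newcommand{\TOnr}{\mathcal{TO}_{n,r}}
\newcommand{\aut}[1]{\operatorname{Aut}(#1)}
\newcommand{\out}[1]{\operatorname{Out}(#1)}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PL}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\st}[1]{\mathsf{#1}}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\pos}{pos}
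\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diam}{diam}

\title{Automorphisms of the generalised Thompson groups $T_{n,r}$\\ and acylindrical hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Olukoya has shown that the automorphisms of the generalised Thompson group $\Tnr$ are given by the bi-synchronizing transducers which respect the cyclic order, and that $\out{\Tnr}$ contains Thompson's group $F$ when $n\ge 3$. In this article we first sharpen this description. The core of an automorphism determines a partition of the alphabet. Unless the core has a single state, this partition has a period $p$ with $2\le p\le n-1$, and every such period occurs. We then use the mechanism behind this restriction to prove that $\out{\Tnr}$ is acylindrically hyperbolic for all $n\ge3$ and all $r$. It follows that $\aut{\Tnr}$ and $\out{\Tnr}$ are SQ-universal and have continuum many normal subgroups, and that $\out{\Tnr}$ has no infinite simple normal subgroup.
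\end{abstract}

\section{Introduction}

The paper \cite{Ol} identifies the automorphism group of the generalised Thompson group $\Tnr$ with a group of finite transducers. It builds on the description of $\aut{G_{n,r}}$ by Bleak, Cameron, Maissel, Navas and Olukoya \cite{BCMNO}, and its main result is the following.

\begin{Theorem}[Olukoya]\label{thm:Ol}
Let $n\ge2$ and $1\le r\le n-1$. The automorphisms of $\Tnr$ are the conjugations by those homeomorphisms of the Cantor space $\mathfrak{C}_{n,r}$ which are given by finite bi-synchronizing transducers and preserve or reverse the cyclic order. Passing to the core of the minimal transducer identifies $\out{\Tnr}$ with a group $\TOnr$ of non-initial transducers.
\end{Theorem}

This leaves open what the cores look like, and what kind of group they form. For $n=2$ the answer is due to Brin \cite{Brin}, who proved that $\out{T_{2,1}}$ has order two; a proof by transducers is given in \cite{Ol2}. For $n\ge3$, Brin and Guzm\'an \cite{BG} found a copy of Thompson's group $F$ in $\out{T_{n,n-1}}$. The paper \cite{Ol} extends this to every $r$, and shows that the groups $\TOnr$ form a lattice of normal subgroups of finite index in $\mathcal{TO}_{n,n-1}$. More recently, Golan \cite{Golan} has adapted the transducer methods to the groups $F_n$, and Bruce, Li and Takeishi \cite{BLT} have studied boundary actions of outer automorphism groups of Thompson-like topological full groups. As far as we are aware, the large-scale structure of $\out{\Tnr}$ for $n\ge3$ has not been addressed.

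We begin by sharpening Theorem~\ref{thm:Ol}. Let $T\in\TOnr$ have transition function $\pi_T$ and alphabet $X_n=\{0,\dots,n-1\}$. Let $\Pi(T)$ be the finest partition of $X_n$ in which $a$ and $b$ lie in the same part whenever $\pi_T(a,q)=\pi_T(b,q')$ for some states $q,q'$. A partition of $X_n$ has \emph{period $p$}, where $1\le p\le n-1$, if $i$ and $i+p$ lie in the same part for all $0\le i<n-p$.

\begin{Theorem}\label{thm:period}
If $T\in\TOnr$ has more than one state, then $\Pi(T)$ has more than one part and has a period $p$ with $2\le p\le n-1$. Conversely, for every such $p$ there is a $T\in\TOnr$ for which $\Pi(T)$ is the partition into residue classes modulo $p$.
\end{Theorem}

For $n=2$ this says that every core has a single state, which is the essential point in Brin's theorem. For $n\ge 3$ it says that an automorphism can lead away from the identity in only a few directions. Exploiting this gives our main result.

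\begin{Theorem}\label{thm:main}
For all $n\ge3$ and $1\le r\le n-1$, the group $\out{\Tnr}$ is acylindrically hyperbolic.
\end{Theorem}

By Brin's theorem the range of $n$ is best possible. General results on acylindrically hyperbolic groups now give the following. Recall that a group is \emph{SQ-universal} if every countable group embeds in one of its quotients.

\begin{corollary}\label{cor:main}
Let $n\ge3$ and $1\le r\le n-1$.
\begin{enumerate}[label=(\alph*)]
\item The groups $\aut{\Tnr}$ and $\out{\Tnr}$ are SQ-universal, have $2^{\aleph_0}$ normal subgroups, and have infinite-dimensional spaces of homogeneous quasimorphisms.
\item The group $\out{\Tnr}$ has a non-trivial free normal subgroup and no infinite simple normal subgroup. In particular it is not virtually simple.
\end{enumerate}
\end{corollary}

We let $\out{\Tnr}$ act on a set of `grids' in the real line (Section~\ref{sec:line}) and prove the first half of Theorem~\ref{thm:period} in Section~\ref{sec:core}. In Sections~\ref{sec:twists} and~\ref{sec:pairs} we construct automorphisms which move the standard grid in prescribed directions. Section~\ref{sec:sep} shows that only finitely many grids separate two given ones. In Section~\ref{sec:axis} we build an axis on which every grid has a position, and in Section~\ref{sec:AH} we verify the projection axioms of Bestvina, Bromberg and Fujiwara \cite{BBF} for its translates.

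Several ideas are borrowed from elsewhere. Theorem~\ref{thm:period} is in the spirit of Whitehead's cut vertex lemma \cite{Wh}. Our twists combine the marker method of symbolic dynamics \cite{Hed} with the way $F$ is embedded in \cite{BG,Ol,Ol2}. Their role is modelled on the nesting of train tracks in the work of Masur and Minsky \cite{MM}. We do not decide whether $\out{\Tnr}$ is finitely generated (Question~\ref{q:fg}).

\section{Some preliminaries and the groups $T_{n,r}$}\label{sec:prelim}

Throughout, $n\ge2$ and $1\le r\le n-1$, and maps are written on the left. The points of $\Z[1/n]$ are called \emph{$n$-adic}. An \emph{interval} is a compact interval of $\R$ with distinct $n$-adic endpoints.

A \emph{cell} is an interval $[a/n^j,(a+1)/n^j]$ with $a,j\in\Z$. We write $\D$ for the set of cells and put $U=[0,1]$. A cell $J$ is the union of its $n$ \emph{children} $J0,\dots,J(n-1)$, numbered from left to right, and $Jw$ is defined inductively for words $w$ over $X_n$. Every cell has a unique parent. If $J=Kw$ with $|w|=k$, we call $w$ the \emph{last $k$ letters} of $J$; they are the digits of $a$ modulo $n^k$.

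Two cells are nested or have disjoint interiors, and every interval is the union of its finitely many maximal cells. No cell has $0$ in its interior, and every cell has an ancestor with endpoint $0$. A non-zero $n$-adic point is interior to a smallest cell, and is a common endpoint of two of its children.

The \emph{cell map} $\kappa_{J,K}$ is the increasing affine bijection from the cell $J$ to the cell $K$. Let $\PL$ be the set of increasing homeomorphisms between intervals which are cell maps on each of finitely many cells covering the domain. The \emph{leaves} of $g\in\PL$ are the maximal cells on which $g$ is a cell map. They tile the domain, and their images are the leaves of $g^{-1}$. We call $g$ \emph{cellular} if it induces a bijection from the cells in its domain to the cells in its range.

The group $\Tnr$ consists of the orientation preserving homeomorphisms of $\R/r\Z$ which are piecewise cell maps. Every cell map between cells of length less than $1$ in $\R/r\Z$ extends to an element of $\Tnr$, and the group is transitive on the $n$-adic points. Let $\N$ be the normaliser of $\Tnr$ in the homeomorphism group of $\R/r\Z$. We use the fact that $\aut{\Tnr}\cong\N$, and that $\N$ preserves the set of $n$-adic points \cite[Section 3]{Ol}.

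\begin{Definition}
A \emph{congruence} is an equivalence relation $\equiv$ on $\D$ such that $J\equiv K$ implies $Ja\equiv Ka$ for all $a\in X_n$. It has \emph{level $k$} if any two cells with the same last $k$ letters are equivalent.
\end{Definition}

A congruence of finite level has finitely many classes. A synchronizing automaton over $X_n$ defines one, by assigning to each cell the state forced by its last letters. The next lemma is a form of the collapsing procedure of \cite{BCMNO}.

\begin{lemma}\label{lem:collapse}
Let $\equiv$ be a congruence of finite level and $\sim$ an equivalence relation on $\D$. Suppose that any two $\sim$-related cells are joined by a chain in which neighbouring cells either are $\equiv$-related, or have the form $Ja,Ka$ with $J\sim K$ and $a\in X_n$. Then $J\sim K$ implies $J\equiv K$.
\end{lemma}
\begin{proof}
Consider the statement that $Jw\equiv Kw$ whenever $J\sim K$ and $|w|=j$. It holds for large $j$. If it holds for $j+1$, then appending $w$ to every cell of a chain from $J$ to $K$ shows that it holds for $j$. Hence it holds for $j=0$.
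\end{proof}

\begin{Definition}
An equivalence relation on $\D$ is \emph{rigid} if, whenever consecutive cells $K_0,\dots,K_{n-1}$ are equivalent respectively to the children $J0,\dots,J(n-1)$ of some cell, they are themselves the children of a cell.
\end{Definition}

The relation of having the same last letter is rigid. Indeed, if adjacent cells have last letters $i$ and $i+1$, then the parent of each is the smallest cell with their common endpoint in its interior. Any relation finer than a rigid one is rigid.

\begin{lemma}\label{lem:rigid}
Let $g\in\PL$, and suppose that every leaf of $g$ is equivalent to its image under some fixed rigid relation. Then $g$ is cellular.
\end{lemma}
\begin{proof}
Suppose that some cell in the domain lies in no leaf, and let $J$ be a minimal such cell. The children of $J$ are leaves, so by rigidity their images are the children of a cell. Then $g$ is a cell map on $J$, a contradiction. So $g$ is a cell map on every cell in its domain, and the same argument applies to $g^{-1}$.
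\end{proof}

\section{From the circle to the line}\label{sec:line}

Write $\Gamma=\out{\Tnr}$, and let $\N_0$ be the stabiliser of $0$ in $\N$. By transitivity, $\Gamma=\N_0/(\N_0\cap\Tnr)$.

On each side of $0$, the germs of the elements of $\Tnr$ fixing $0$ form an infinite cyclic group, whose only contracting generator is $x\mapsto x/n$. Therefore every $h\in\N_0$ commutes with $x\mapsto x/n$ near $0$. Its germ extends uniquely to a homeomorphism $\hat h$ of $\R$ which commutes with multiplication by $n$. These extensions form a group $\widehat\N$. Any cell map can be rescaled to lie near $0$, where it is the restriction of an element of $\Tnr$. Hence $\widehat\N$ preserves $\Z[1/n]$ and normalises $\PL$.

\begin{Definition}
A \emph{grid} is a family of intervals $S=\hat h\D$ with $\hat h\in\widehat\N$. We write $\X$ for the set of grids.
\end{Definition}

Since $\D$ is symmetric about $0$, each grid $S$ is the image of $\D$ under an increasing homeomorphism normalising $\PL$. We use it to transport the notions and lemmas of Section~\ref{sec:prelim}, and so speak of $S$-cells, their last letters, $S$-cell maps and $S$-cellular maps.

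Let $\C_S\subseteq\PL$ be the set of $S$-cellular maps. It contains the $S$-cell maps and is closed under restriction, inversion and composition. Its elements are $S$-cell maps on all the $S$-cells in their domains. An $S$-cellular map of an interval onto itself preserves each maximal $S$-cell, and so is the identity.

\begin{lemma}\label{lem:action}
The group $\Gamma$ acts transitively on $\X$, with stabilisers of order at most $2$.
\end{lemma}
\begin{proof}
If $h\in\N_0\cap\Tnr$, then $\hat h$ multiplies each half-line by a power of $n$, and so fixes $\D$. As $\N_0\cap\Tnr$ is normal in $\N_0$, the action descends to $\Gamma$.

Suppose that $\hat h$ is increasing and fixes $\D$. Then $h$ is a cell map on some small cell $J$. For any small cell $K$ choose $f\in\Tnr$ extending $\kappa_{K,J}$. The identity $h=(hf^{-1}h^{-1})hf$ shows that $h$ is piecewise a cell map on $K$. Thus $h\in\Tnr$.
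\end{proof}

For a grid $Q$ and cells $J,K\in\D$, write $J\equiv_QK$ if $\kappa_{J,K}\in\C_Q$. This is a congruence. The next lemma is the form of synchronization that we need.

\begin{lemma}\label{lem:level}
The congruence $\equiv_Q$ has finite level.
\end{lemma}
\begin{proof}
We have $J\equiv_Q nJ$ for every cell $J$. The translation $x\mapsto x+1$ on $[-n,n-1]$ lies in $\PL$, so it is piecewise a $Q$-cell map. Hence there is a $k$ such that $J\equiv_QJ+1$ for all cells $J\subseteq[-n,n-1]$ of length at most $n^{-k}$. Rescaling, $[a,a+1]\equiv_Q[a+n^j,a+n^j+1]$ whenever $j\ge k$ and $-n^{j+1}\le a<n^{j+1}-n^j$. These moves take any integer $a$ to its least non-negative residue modulo $n^k$.
\end{proof}

\section{The core of an automorphism}\label{sec:core}

Let $T\in\TOnr$ be represented by $h\in\N_0$. Write $J\approx K$ if $\hat h\kappa_{J,K}\hat h^{-1}$ is the restriction of a cell map. This congruence is invariant under rescaling, and for small cells near $0$ it says that $h$ has the same local action at the addresses of $J$ and $K$. So its classes are the states of $T$, and it has finite level by Theorem~\ref{thm:Ol}. The partition $\Pi(T)$ is generated by the pairs of last letters of $\approx$-related cells.

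\begin{proposition}\label{prop:period}
The partition $\Pi(T)$ has a period. If it has only one part, then $T$ has only one state.
\end{proposition}
\begin{proof}
The second statement is Lemma~\ref{lem:collapse}, with $\sim$ the universal relation. For the first, suppose that $\Pi(T)$ has no period. In a row of consecutive cells, a \emph{run} is a maximal sequence of siblings.

We claim that the relation of having last letters in the same part is rigid. Let $K_0,\dots,K_{n-1}$ be consecutive cells, with the last letter of $K_i$ in the part of $i$, and suppose that they form more than one run. If the first run ends with the letter $n-1$, then its letters are $p,\dots,n-1$ for some $p\ge1$, and $p$ is a period. Likewise there is a period if the last run begins with the letter $0$.

So the first run ends with a cell $Ja$, where $a<n-1$, and the next cell is a proper descendant of $J(a+1)$. A cell cannot be tiled by fewer than $n$ smaller cells, so the remaining $K_i$ tile an initial segment of $J(a+1)$. If the first cell of the last run had a sibling immediately to its left, that sibling would be tiled by fewer than $n$ smaller cells $K_i$. Hence the last run begins with $0$, a contradiction. This proves the claim.

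Now let $Q=\hat h^{-1}\D$, and let $g$ be the $Q$-cell map from a $Q$-cell $[0,y]$ to a $Q$-cell $[-y',0]$. Every leaf $J$ of $g$ satisfies $J\approx gJ$, so $g$ is cellular by Lemma~\ref{lem:rigid}. The maximal cells of $[0,y]$ fall into runs with letters $0,\dots,b$, where $b<n-1$. Those of $[-y',0]$ fall into runs ending with the letter $n-1$. The last cell in the first run of $[-y',0]$ is the image of a cell with some last letter $c<n-1$. The cells with letters $0,\dots,c$ in the run of this cell are then mapped to cells with letters $n-1-c,\dots,n-1$. So $n-1-c$ is a period, a contradiction.
\end{proof}

A partition with period $1$ has one part, so this proves the first half of Theorem~\ref{thm:period}.

\section{A family of automorphisms of $T_{n,r}$}\label{sec:twists}

From now on $n\ge3$.

\begin{Definition}\label{def:pair}
Let $E$ be a congruence of finite level and $d\in\PL$ a non-identity map of $U$ onto itself. Suppose that $U$ is divided into finitely many cells, called \emph{pieces}, such that $d$ is a cell map on each piece and each piece is $E$-equivalent to its image. An $E$-class is \emph{bound} if it contains a cell $J\subseteq U$ which properly contains a piece or the image of a piece. Otherwise it is \emph{free}. We call $(E,d)$ a \emph{twisting pair} if
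\begin{itemize}
\item[(T)] for any inequivalent cells $J,K$ there is a word $w$ such that $Jw$ and $Kw$ are inequivalent and at least one of them lies in a free class.
\end{itemize}
A \emph{copy of $d$} is a map $\kappa_{U,I'}\,d\,\kappa_{I,U}$, where $I$ and $I'$ are cells with last letter $0$.
\end{Definition}

A copy of $d$ is never cellular. Condition (T) only needs to be checked for pairs of bound classes.

\begin{proposition}\label{prop:twist}
For every twisting pair $(E,d)$ there is a $t\in\widehat\N$ with the following property. If $J$ and $K$ are not $E$-equivalent and $\varepsilon=\pm1$, then $t^{\varepsilon}\kappa_{J,K}t^{-\varepsilon}$ or its inverse restricts to a copy of $d$.
\end{proposition}

We call $t$ a \emph{twist} of $(E,d)$.

\begin{proof}
\emph{Sites.} Choose $e$ so that all pieces and their images have length at least $n^{-e}$, and choose $\ell>e$ so that $E$ has level $\ell$. Assign to the free classes $s$ distinct \emph{code words} $v_s=c_s0^\ell$, where the $c_s$ are non-empty words over $\{1,2\}$ of a common length. A \emph{site} is a cell $Jv_s$ with $J\in s$. Every site is $E$-equivalent to $U$. No site has $0$ as an endpoint, so each cell lies in only finitely many sites.

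No non-empty proper prefix of a code word is a suffix of a code word. Consequently, if $I=Jv$ for any cell $J$ and any code word $v$, then:
\begin{enumerate}[label=(\roman*)]
\item every site properly containing $I$ contains $J$;
\item every site properly contained in $I$ has the form $J'v_s$ with $J'\in s$ and $J'\subseteq I$.
\end{enumerate}

\emph{Definition of $t$.} For a site $I$ let $d_I=\kappa_{U,I}\,d\,\kappa_{I,U}$, extended by the identity. Let $J'v_s$ be a site properly inside $I$. Since $s$ is free, (ii) shows that $J'$ lies in one of the transported pieces. So $d_I$ is a cell map on $J'$ and $d_I(J')\in s$. The same holds for $d_I^{-1}$. Thus $d_I$ permutes the sites properly inside $I$, by cell maps.

Say that a site has \emph{depth} $m$ if it lies properly inside exactly $m$ sites. Let $t_m$ be the product of the $d_I$ over all sites of depth $m$. By the previous paragraph, the $t_m$ commute and preserve the set of sites of each depth. Inside a given site of depth $0$, the lengths of the sites of depth $m$ tend uniformly to $0$. Hence the products $t_0t_1\cdots t_m$ and their inverses converge uniformly there. We obtain an increasing homeomorphism $t=\lim t_0t_1\cdots t_m$ of $\R$, whose inverse is constructed in the same way from $d^{-1}$. It commutes with multiplication by $n$. It preserves $\Z[1/n]$, because an $n$-adic point is interior to only finitely many sites.

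For a cell $I$, let $t_I$ be the homeomorphism of $I$ constructed in this way from the sites contained in $I$. Call $I$ \emph{sheltered} if every site properly containing it is more than $e$ generations above it. By (i), any cell ending in a code word is sheltered. If $I$ is sheltered, then the maps $d_{I'}$ for the sites $I'\supsetneq I$, applied from the smallest to the largest, compose to a cell map on the parent of $I$. Therefore
\begin{equation}\label{eq:local}
t|_I=\lambda_I\,t_I,\qquad\text{where $\lambda_I$ is a cell map preserving the last letter of $I$.}
\end{equation}

\emph{The map $t$ lies in $\widehat\N$.} Whether a cell is a site depends on a bounded number of its last letters. Let $K$ and $K'$ have the same last $k$ letters, with $k$ large. Either both are sheltered, or they lie in sites at the same height, which is at most $e$. So they have sheltered ancestors $I$ and $I'$ at a common height, possibly $0$, such that $\kappa_{I,I'}$ matches the sites contained in $I$ with those contained in $I'$. By \eqref{eq:local},
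\[t\kappa_{I,I'}t^{-1}=\lambda_{I'}\kappa_{I,I'}\lambda_I^{-1}\]
is a cell map, and $t\kappa_{K,K'}t^{-1}$ is a restriction of it. Every element of $\PL$ is piecewise of the form $\kappa_{K,K'}$. Hence $t\PL t^{-1}\subseteq\PL$, and the same holds for $t^{-1}$.

No site contains $[r-1,r]$, so $t$ fixes $r$, and $t|_{[0,r]}$ defines an element $h\in\N_0$. For large $j$ the cells $[r-n^{-j},r]$ and $[-n^{-j},0]$ lie in no site, and the cell map between them matches their sites. So $h$ and $t$ agree on both sides of $0$, and $\hat h=t$.

\emph{The stated property.} As $t^{-1}$ is constructed from $d^{-1}$, we may assume that $\varepsilon=1$. By (T), after interchanging $J$ and $K$ if necessary, there are a word $w$ and a free class $s$ with $Jw\in s$ and $Kw\notin s$. Put $I=Jwv_s$, $I'=Kwv_s$ and $\kappa=\kappa_{I,I'}$. Then $I$ is a site and $I'$ is not. The two cells are $E$-equivalent, so by (ii) the map $\kappa$ matches the sites properly inside them. Thus $t_I=d_I\,\kappa^{-1}t_{I'}\kappa$. Both cells are sheltered, and \eqref{eq:local} gives
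\[t\kappa t^{-1}=\lambda_{I'}\,\kappa\,d_I^{-1}\lambda_I^{-1}.\]
This is the inverse of a copy of $d$.
\end{proof}

\section{Three twisting pairs}\label{sec:pairs}

In this section we prove the following.

\begin{proposition}\label{prop:pairs}
There are twisting pairs $(E_\alpha,d_\alpha)$, $(E_\beta,d_\beta)$ and $(E_\gamma,d_\gamma)$, each congruence having more than one class, such that:
\begin{enumerate}[label=(\alph*)]
\item cells equivalent under $E_\alpha\cap E_\gamma$ have the same last two letters;
\item $E_\alpha\cap E_\beta$ is rigid;
\item there is no grid $Q$ for which $\C_Q$ contains both a copy of $d_\alpha$ and a copy of $d_\beta$.
\end{enumerate}
\end{proposition}

For (c) it suffices to show that such a $Q$ would have all cells with last letter $0$ equivalent under $\equiv_Q$. For then the copy $I\to I'$ of $d_\alpha$, followed by $\kappa_{I',I}$, would be a non-identity $Q$-cellular map of $I$ onto itself.

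All our maps $d$ imitate the first generator of $F$, in the following way. Suppose we are given a congruence $E$ and a family of rows $B=(C_1,\dots,C_k)$ of consecutive cells, called \emph{blocks}, such that corresponding cells of any two blocks are $E$-equivalent. Write $B\to B'$ for the map which is a cell map from each cell of $B$ to the corresponding cell of $B'$. Suppose that each block $B$ contains disjoint blocks $B_0$ and $B_1$ at its left and right ends, whose addresses relative to $C_1,\dots,C_k$ do not depend on $B$. Fix a block $B\subseteq U$. Let $d$ be the identity outside $B$, and on $B$ let it be
\begin{itemize}
\item $B_0\to B$ to the left of $B_{01}$,
\item $B_{01}\to B_{10}$ on $B_{01}$,
\item $B\to B_1$ to the right of $B_0$.
\end{itemize}
The pieces are obtained by subdividing exactly those cells of $U$ which properly contain a cell of $B$, $B_0$ or $B_{01}$. Each piece is $E$-equivalent to its image. Every bound class contains a cell of $U$ which properly contains a cell of $B$, $B_0$, $B_1$, $B_{01}$ or $B_{10}$.

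\subsection*{The pairs $(E_p,d_p)$}

Let $2\le p\le n-1$ and $k=n-p$. Label a cell with last two letters $ai$ by $(a \bmod p,\ i)$. Let $E_p$ be the relation generated by equality of labels and the identifications
\[(0,i)\sim(n-1,i+p),\qquad 0\le i<k.\]
Equivalent cells have last letters congruent modulo $p$, so $E_p$ is a congruence of level $2$ with more than one class.

A block consists of the first $k$ children of a cell whose last letter is $0$ modulo $p$, or of the last $k$ children of a cell whose last letter is $n-1$ modulo $p$. In either case the last letters of $C_1$ and $C_k$ are $0$ and $n-1$ modulo $p$. So we may take $B_0$ to be the first $k$ children of $C_1$, and $B_1$ the last $k$ children of $C_k$. Starting from the first $k$ children of $U$ we obtain a map $d_p$. On $B_{01}$ it sends cells with last letter $i+p$ to cells with last letter $i$, for all $0\le i<k$.

Only the classes of $(0,0)$ and $(n-1,n-1)$ can be bound. If $p$ divides $n-1$, they coincide. Otherwise, appending the letter $n-1$ to them gives $(0,n-1)$ and $(n-1,n-1)$, and the first of these forms a free class on its own. Hence (T) holds.

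\begin{proof}[Proof of Theorem~\ref{thm:period}]
Only the converse remains. Let $t$ be a twist of $(E_p,d_p)$, let $T$ be its core, and define $\approx$ as in Section~\ref{sec:core}. If $J\approx K$, then $t\kappa_{J,K}t^{-1}$ is cellular, so $J$ and $K$ are $E_p$-equivalent by Proposition~\ref{prop:twist}. Thus $\Pi(T)$ refines the partition into residue classes.

By the same proposition, some copy of $d_p$ is a restriction of $t^{-1}\kappa t$ for a cell map $\kappa$. The pieces of this copy are $\approx$-related to their images, so $p$ is a period of $\Pi(T)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pairs} for $n\ge4$]
Let $p=\lfloor n/2\rfloor$ and $q=p+1$, so that $2\le p<q\le n-1$ and $pq\ge n$. Take $(E_p,d_p)$ for $\alpha$, and $(E_q,d_q)$ for both $\beta$ and $\gamma$.

Cells equivalent under $E_p\cap E_q$ have last letters congruent modulo $pq$, and hence equal. Now $E_p$ never identifies $(a,i)$ with $(a',i)$ for $a\ne a'$. Indeed, if $p$ divides $n-1$ then the identifications preserve the first coordinate; otherwise each class has at most two labels, and their second coordinates differ. The same holds for $E_q$. So the preceding letters also agree modulo $pq$. This gives (a), and (b) follows.

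Suppose that $\C_Q$ contains copies of $d_p$ and $d_q$. Then $\equiv_Q$ relates some pair of cells with last letters $i$ and $i+p$ for each $i<n-p$, and some pair with last letters $i$ and $i+q$ for each $i<n-q$. These pairs connect $X_n$, as in the theorem of Fine and Wilf \cite{FW}. Explicitly, $i$ is joined to $i+1$ through $i+q$ for $i<n-p-1$, and every letter is joined to its residue modulo $p$, which is less than $n-p$. By Lemma~\ref{lem:collapse}, all cells are equivalent under $\equiv_Q$. This proves (c).
\end{proof}

\subsection*{The case $n=3$}

Here there is only one period, and we have to look further back. Let $E_\alpha$ and $E_\beta$ be defined by the following automata. Each row lists the states reached on reading $0$, $1$ and $2$.
\[
\begin{array}{c|ccc}
E_\alpha&0&1&2\\\hline
\st L,\st L'&\st L&\st M&\st R'\\
\st R,\st R'&\st L'&\st N&\st R\\
\st M&\st R&\st G'&\st L\\
\st N,\st G,\st G'&\st R&\st G&\st L
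\end{array}
\qquad\qquad
\begin{array}{c|ccc}
E_\beta&0&1&2\\\hline
\st A,\st A'&\st A&\st B&\st C\\
\st B,\st B'&\st D&\st B&\st C\\
\st C&\st A'&\st B&\st C\\
\st D&\st C&\st B'&\st A
\end{array}
\]
Repeatedly merging states with equal rows reduces each automaton to one state, so both are synchronizing. The cells with last letter $1$ are exactly those in the states $\st M,\st N,\st G,\st G'$ of the first automaton, and exactly those in the states $\st B,\st B'$ of the second. The cell $U$ has states $\st L$ and $\st A$.

For $\alpha$, a block is a row of two consecutive cells with states $(\st L,\st R)$. We put
\[B_0=(C_10,\ C_110),\qquad B_1=(C_212,\ C_22),\qquad B=(U0,\ U10).\]
Only $\st L,\st R,\st M,\st N$ can be bound. For any two of them, (T) holds with $w=1$ or $w=11$.

For $\beta$, a block is a row of four consecutive cells with states $(\st A,\st B,\st C,\st C)$. We put
\[B_0=(C_10,\ C_11,\ C_12,\ C_200),\qquad B_1=(C_4102,\ C_411,\ C_412,\ C_42),\]
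and $B=(U102,\ U11,\ U12,\ U2)$. Only $\st A,\st B,\st C,\st D$ can be bound. For any two of them, (T) holds with $w=0$, $00$ or $000$.

For $\gamma$, take the last three letters of a cell and delete everything before the first $1$, or everything if there is no $1$. Two cells are $E_\gamma$-equivalent if the resulting words agree. A block is a single cell $C_1$ whose word is empty, with $B_0=C_10$, $B_1=C_12$ and $B=U$. Only one class is bound, so (T) holds.

\begin{proof}[Proof of Proposition~\ref{prop:pairs} for $n=3$]
(a) Let $u_0u_1u_2$ be the last three letters of a cell. If $u_0=1$ or $u_1=1$, then the $E_\gamma$-class records this fact and determines $u_1u_2$. Otherwise the parent has state $\st L$ or $\st L'$ when $u_1=0$, and $\st R$ or $\st R'$ when $u_1=2$. The six entries in the first two rows of the first table are distinct, so the $E_\alpha$-class determines $u_1u_2$.

(b) Let $K_0,K_1,K_2$ be consecutive cells equivalent to $J0,J1,J2$ under $E_\alpha\cap E_\beta$. Then $K_1$ has last letter $1$. So $K_1=K1$, $K_0=K02^i$ and $K_2=K20^j$ for some cell $K$ and some $i,j\ge0$. The state of $J1$ is $\st G$ or $\st G'$ exactly when $J$ has last letter $1$. Hence both or neither of $J$ and $K$ have last letter $1$.

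If neither does, then $J0$ has state $\st L$ or $\st L'$, whereas $K02^i$ has state $\st R$ or $\st R'$ for $i\ge1$. So $i=0$, and symmetrically $j=0$. If both do, we use the second table. The cell $J0$ has state $\st D$, whereas $K02^i$ has state $\st A$ or $\st C$ for $i\ge1$. The cell $J2$ has state $\st C$, whereas $K20^j$ has state $\st A'$ or $\st A$ for $j\ge1$. Again $i=j=0$.

(c) Write $J\sim K$ if both or neither of $J$ and $K$ have last letter $1$. Sort the cells by their last two letters into six kinds $*0$, $*1$, $*2$, $10$, $11$, $12$, where $*$ stands for $0$ or $2$. Two cells of the same kind have the form $Ja,Ka$ with $J\sim K$.

Suppose that $\C_Q$ contains copies of $d_\alpha$ and $d_\beta$, and consider their parts $B_{01}\to B_{10}$. The first gives $\equiv_Q$-related cells of kinds $12$ and $*0$, and of kinds $*2$ and $10$. The second gives $\equiv_Q$-related cells of kinds $*2$ and $*0$, and of kinds $11$ and $*1$. So the kinds $*0,*2,10,12$ are connected, and so are $*1,11$. By Lemma~\ref{lem:collapse}, $J\sim K$ implies $J\equiv_QK$. In particular all cells with last letter $0$ are equivalent.
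\end{proof}

\section{Separating grids}\label{sec:sep}

\begin{Definition}
For grids $Q$ and $R$, let $[Q,R]$ be the set of grids $S$ with $\C_Q\cap\C_R\subseteq\C_S$. Let $\Sep(Q,R)$ be the set of $S\in[Q,R]$ such that every $g\in\C_Q\cap\C_R$ preserves the last two letters of every $S$-cell in its domain.
\end{Definition}

Both sets are symmetric in $Q$ and $R$, and are equivariant under $\Gamma$.

\begin{lemma}\label{lem:empty}
For every grid $Q$, the set $\Sep(Q,Q)$ is empty.
\end{lemma}
\begin{proof}
Suppose that $S\in\Sep(Q,Q)$, and consider the $Q$-cell map from a $Q$-cell $[-y',0]$ to a $Q$-cell $[0,y]$. The rightmost maximal $S$-cell of $[-y',0]$ has last letter $n-1$. Hence so does a maximal $S$-cell of $[0,y]$. But the parent of such a cell also lies in $[0,y]$, a contradiction.
\end{proof}

For a grid $S$ and an $n$-adic point $z\ne0$, let $I_S(z)$ be the smallest $S$-cell with $z$ in its interior. The \emph{colour} of $z$ is $c_S(z)=(a,i)$, where $a$ is the last letter of $I_S(z)$ and $i$ is the number of its children lying to the left of $z$.

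\begin{lemma}\label{lem:colour}
If $c_S=c_{S'}$, then $S=S'$.
\end{lemma}
\begin{proof}
Consider the maps in $\PL$ whose domain and range do not have $0$ as an interior point. Call such a map \emph{colour preserving} if it preserves the colours of all interior $n$-adic points. An $S$-cell map is colour preserving exactly when its two cells have the same last letter. So by Lemma~\ref{lem:rigid}, every colour preserving map is $S$-cellular and preserves the last letters of $S$-cells. The same holds for $S'$.

Fix an $n$-adic point $z>0$. Let $J$ be the largest $S$-cell with left endpoint $z$ and last letter $0$. We claim that $J$ is the longest interval with left endpoint $z$ which has a colour preserving map onto an interval with left endpoint $0$. Certainly $J$ has such a map. If a longer interval had one, say $g$, then $gJ$ would be an $S$-cell with left endpoint $0$, and its right endpoint would have colour $(0,1)$. But the right endpoint of $J$ has colour $(a,1)$ with $a\ne0$, by the maximality of $J$. This proves the claim.

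The claim describes $J$ by colours alone, so $J$ is also an $S'$-cell with last letter $0$. Applying colour preserving cell maps to $J$, we see that $S$ and $S'$ have the same cells with last letter $0$. In either grid, the points which divide $J$ into its children are the interior points with a colour $(0,i)$ that are not interior to a smaller cell with last letter $0$. So $J$ has the same children in both grids. Every cell of either grid is the image of one of these children under a colour preserving map. Hence $S=S'$.
\end{proof}

\begin{proposition}\label{prop:finite}
For all grids $Q$ and $R$, the set $\Sep(Q,R)$ is finite.
\end{proposition}
\begin{proof}
We may assume that $Q=\D$. Let $m$ be the number of classes of $\equiv_R$, which is finite by Lemma~\ref{lem:level}. Let $S\in\Sep(\D,R)$.

Call an interior $n$-adic point $z$ of a cell $I\in\D$ a \emph{peak} of $I$ if neither of the two children of $I_S(z)$ adjacent to $z$ is contained in $I$. In that case $I$ lies in the union of these two children, and $I_S(z')\subsetneq I_S(z)$ for every other interior $n$-adic point $z'$ of $I$. So $I$ has at most one peak.

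Let $I\equiv_RI'$ and put $g=\kappa_{I,I'}$, so that $g\in\C_\D\cap\C_R$. Suppose that $z$ is not a peak of $I$, and let $J\subseteq I$ be a child of $I_S(z)$ adjacent to $z$. Then $gJ$ is an $S$-cell with the same last two letters as $J$. It is therefore a child of $I_S(gz)$. Consequently $gz$ is not a peak of $I'$, and $c_S(gz)=c_S(z)$. Applying this also to $g^{-1}$, we see that $g$ takes a peak to a peak.

Now let $z\ne0$ be $n$-adic. Let $I_0\subset I_1\subset\dots\subset I_m$ be $I_\D(z)$ and its first $m$ ancestors. There are $a<b$ with $I_a\equiv_RI_b$. If $z$ were a peak of $I_m$, it would be the peak of both $I_a$ and $I_b$, and so would be fixed by $\kappa_{I_b,I_a}$. This contraction would then map $I_\D(z)$ onto itself, which is absurd. So $z$ is not a peak of $I_m$.

It follows that $c_S(z)$ depends only on the $\equiv_R$-class of $I_m$ and on the position of $z$ in $I_m$. These data take finitely many values and do not involve $S$. So there are finitely many possibilities for $c_S$, and Lemma~\ref{lem:colour} completes the proof.
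\end{proof}

\section{An axis in the set of grids}\label{sec:axis}

Let $\alpha,\beta,\gamma$ be twists of the three pairs in Proposition~\ref{prop:pairs}. Let $(t_i)_{i\in\Z}$ now denote the sequence of period $4$ with $(t_1,t_2,t_3,t_4)=(\alpha,\beta,\alpha,\gamma)$, and let $E(t_i)$ be the corresponding congruence. Define $g_0=1$ and $g_i=g_{i-1}t_i$ for all $i\in\Z$, and put
\[S_i=g_i\D,\qquad \phi=\alpha\beta\alpha\gamma,\qquad P_i=S_{4i}=\phi^i\D.\]
We use the same symbols for the images of these homeomorphisms in $\Gamma$.

\begin{Definition}
A grid $Q$ is \emph{left of $S_i$} if $\equiv_{g_i^{-1}Q}$ is contained in $E(t_i)$. It is \emph{right of $S_i$} if $\equiv_{g_i^{-1}Q}$ is contained in $E(t_{i+1})$.
\end{Definition}

\begin{lemma}\label{lem:sides}
Let $Q$ and $R$ be grids.
\begin{enumerate}[label=(\alph*)]
\item If $Q$ is left of $S_i$ and $R$ is right of $S_i$, then $S_i\in[Q,R]$. If moreover $4$ divides $i$, then $S_i\in\Sep(Q,R)$.
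\item If $Q$ is left (right) of $S_i$ and $Q\in[S_i,R]$, then $R$ is left (right) of $S_i$.
\item The grid $S_{i-1}$ is left of $S_i$, and $S_{i+1}$ is right of $S_i$.
\item If $Q$ is left of $S_i$, then it is left of $S_{i+1}$. If it is right of $S_i$, then it is right of $S_{i-1}$.
\item For each $i$, the grid $Q$ is right of $P_i$ or left of $P_{i+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Translate by $g_i^{-1}$, so that $S_i$ becomes $\D$. Let $g\in\C_Q\cap\C_R$. Any cell on which $g$ is a cell map is equivalent to its image under $E(t_i)\cap E(t_{i+1})$. This relation is rigid by Proposition~\ref{prop:pairs}, so $g$ is cellular by Lemma~\ref{lem:rigid}. If $4$ divides $i$, the relation is $E_\gamma\cap E_\alpha$, and it preserves the last two letters.

(b) Every $S_i$-cell map which lies in $\C_R$ also lies in $\C_Q$.

(c) Let $t$ be a twist of $(E,d)$. If $J\equiv_{t^{\pm1}\D}K$, then $t^{\mp1}\kappa_{J,K}t^{\pm1}$ is cellular. By Proposition~\ref{prop:twist}, $J$ and $K$ are $E$-equivalent. Now note that $g_i^{-1}S_{i-1}=t_i^{-1}\D$ and $g_i^{-1}S_{i+1}=t_{i+1}\D$.

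(d) If $Q$ is left of $S_i$, then $S_i\in[Q,S_{i+1}]$ by (a) and (c). As $S_i$ is left of $S_{i+1}$, so is $Q$, by (b). The other statement is symmetric.

(e) Translating by a power of $\phi$, we may assume that $i=0$. By (d) it suffices to show that $Q$ is right of $S_0$ or left of $S_2$. Suppose not, and put $Q'=\alpha^{-1}Q$. As $Q$ is not right of $S_0$, there are $E_\alpha$-inequivalent cells $J,K$ with $\kappa_{J,K}\in\C_Q$. Then $\alpha^{-1}\kappa_{J,K}\alpha\in\C_{Q'}$, so $\C_{Q'}$ contains a copy of $d_\alpha$ by Proposition~\ref{prop:twist}. As $Q$ is not left of $S_2$, there are $E_\beta$-inequivalent cells $J',K'$ with $\kappa_{J',K'}\in\C_{\beta^{-1}Q'}$. Then $\beta\kappa_{J',K'}\beta^{-1}\in\C_{Q'}$, so $\C_{Q'}$ contains a copy of $d_\beta$. This contradicts Proposition~\ref{prop:pairs}(c).
\end{proof}

\begin{proposition}\label{prop:pos}
There is a function $\pos\colon\X\to\Z$ such that:
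\begin{enumerate}[label=(A\arabic*)]
\item $\pos(\phi Q)=\pos(Q)+1$ and $\pos(P_i)=i$;
\item if $\pos(Q)<i<\pos(R)$, then $P_i\in\Sep(Q,R)$;
\item if $S\in[P_i,Q]$, then $\pos(S)>i$ implies $\pos(Q)>i$, and $\pos(S)<i$ implies $\pos(Q)\le i$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:sides}(a) and~\ref{lem:empty}, no grid is both left and right of $P_i$. By Lemma~\ref{lem:sides}(c) and (d), $P_j$ is left of $P_i$ for $j<i$ and right of $P_i$ for $j>i$. In particular $P_j\ne P_k$ whenever $|j-k|\ge2$.

If $Q$ were right of every $P_i$, then $\Sep(P_0,Q)$ would contain $P_i$ for all $i>0$, contrary to Proposition~\ref{prop:finite}. Similarly $Q$ is not left of every $P_i$, so by Lemma~\ref{lem:sides}(e) it is right of some $P_i$. We may therefore define $\pos(Q)$ to be the least $i$ such that $Q$ is not right of $P_i$.

Then $Q$ is right of $P_i$ exactly when $i<\pos(Q)$, and it is left of $P_i$ whenever $i>\pos(Q)$. So (A2) and (A3) follow from Lemma~\ref{lem:sides}(a) and (b). Finally, $P_i$ is not right of itself, because $E_\alpha$ has more than one class. This gives (A1).
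\end{proof}

\section{The group $\out{T_{n,r}}$ is acylindrically hyperbolic for $n>2$}\label{sec:AH}

We recall two results. An element $\phi$ of a group acting on a hyperbolic space is \emph{WPD} if, for a point $x$ and every $\varepsilon>0$, there is an $m$ such that only finitely many elements move both $x$ and $\phi^mx$ by at most $\varepsilon$. A group which is not virtually cyclic, and acts on a hyperbolic space with a loxodromic WPD element, is acylindrically hyperbolic \cite[Theorem 1.2]{Osin}.

\begin{Theorem}[{\cite[Theorems A and B]{BBF}}]\label{thm:BBF}
Let $\mathbf Y$ be a collection of uniformly hyperbolic geodesic spaces. For distinct $Y,Z\in\mathbf Y$ let a subset $\pr_Y(Z)\subseteq Y$ be given, and put $d_Y(Z,Z')=\diam(\pr_Y(Z)\cup\pr_Y(Z'))$. Suppose that for some $\theta$:
\begin{enumerate}[label=(P\arabic*),start=0]
\item $\diam\pr_Y(Z)\le\theta$ for all $Y\ne Z$;
\item for distinct $Y,Z,Z'$, at most one of $d_Y(Z,Z')$, $d_Z(Y,Z')$, $d_{Z'}(Y,Z)$ exceeds $\theta$;
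\item for all $Z,Z'$, only finitely many $Y$ have $d_Y(Z,Z')>\theta$.
\end{enumerate}
Then the members of $\mathbf Y$ embed isometrically and disjointly in a hyperbolic geodesic space, in which their nearest point projections to one another have uniformly bounded diameter. The construction is equivariant under any group which acts isometrically on their disjoint union and preserves the functions $d_Y$.
\end{Theorem}

For $g\in\Gamma$ put $\pos_g(Q)=\pos(g^{-1}Q)$. Then (A2) and (A3) hold with $\pos_g$ and $gP_i$ in place of $\pos$ and $P_i$. In particular,
\begin{equation}\label{eq:lip}
|\pos_g(Q)-\pos_g(R)|\le|\Sep(Q,R)|+1 .
\end{equation}
Put $M=|\Sep(P_0,P_1)|+1$. Then $|\pos_g(xP_j)-\pos_g(xP_{j+1})|\le M$ for all $g,x\in\Gamma$ and $j\in\Z$.

By (A1), $\phi$ has infinite order. Let $H$ be the group of all $g\in\Gamma$ such that $g^{-1}\phi^ag=\phi^b$ for some non-zero $a$ and $b$.

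\begin{lemma}\label{lem:H}
The subgroup $\gen\phi$ has finite index in $H$. There is a constant $N$ such that, for every $g\notin H$, the set $\{\pos(gP_j)\mid j\in\Z\}$ has diameter at most $N$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the set of $f\in\Gamma$ such that $f\D\in\Sep(P_a,P_b)$ for some $a,b$ with $|a|,|b|\le M+1$. It is finite by Proposition~\ref{prop:finite} and Lemma~\ref{lem:action}. We claim that
\begin{equation}\label{eq:claim}
\pos(gP_a)<i<\pos(gP_b)-1\quad\Longrightarrow\quad\phi^{-j}g^{-1}\phi^i\in\Phi,\ \text{ where } j=\pos_g(P_i).
\end{equation}

Let $a'$ and $b'$ be the integers in $[j-M-1,j+M+1]$ nearest to $a$ and $b$. Both numbers $\pos_g(P_{i\pm1})$ lie in $[j-M,j+M]$. If $a'\ne a$, then $a'$ lies strictly between $\pos_g(P_{i-1})$ and $a$, so $gP_{a'}\in[P_{i-1},gP_a]$ by (A2). Since $\pos(gP_a)\le i-1$, (A3) gives $\pos(gP_{a'})<i$. This inequality also holds if $a'=a$. In the same way, using $P_{i+1}$, we find that $\pos(gP_{b'})>i$. Hence $P_i\in\Sep(gP_{a'},gP_{b'})$, and applying $\phi^{-j}g^{-1}$ proves \eqref{eq:claim}.

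Put $N=|\Phi|+2$. If the set in the statement has diameter greater than $N$, then two values $i\ne i'$ in \eqref{eq:claim} give the same element of $\Phi$. Then $g^{-1}\phi^{i-i'}g$ is a power of $\phi$, and $g\in H$.

If $g\in H$, then the set in the statement is unbounded by (A1). So $g^{-1}\in\gen\phi\Phi\gen\phi$ by \eqref{eq:claim}. Thus $H$ is a finite union of double cosets of $\gen\phi$. Each of these is a finite union of cosets, because $H$ commensurates $\gen\phi$.
\end{proof}

Give $H$ a word metric with respect to a finite generating set. For a grid $Q$ put
\[\rho(Q)=\{h\in H\mid\pos_h(Q)=0\}.\]
This set contains $\phi^{\pos(Q)}$, and $\rho(hQ)=h\rho(Q)$ for $h\in H$.

\begin{lemma}\label{lem:rho}
The sets $\rho(Q)$ have uniformly bounded diameter.
\end{lemma}
\begin{proof}
We may assume that $\pos(Q)=0$. By Lemma~\ref{lem:H} and (A1), all $h\in H$ outside a fixed finite set satisfy $|\pos(h\D)|\ge M+2$ and $|\pos_h(\D)|\ge M+2$. We show that no such $h$ lies in $\rho(Q)$.

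The numbers $\pos(hP_1)$ and $\pos(hP_{-1})$ have absolute value at least $2$ and a common sign $\varepsilon=\pm1$. By (A2), $P_\varepsilon$ lies in both $[Q,hP_1]$ and $[Q,hP_{-1}]$. Also $|\pos_h(P_\varepsilon)|\ge2$. So (A3) gives $\pos_h(Q)>1$ or $\pos_h(Q)\le-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathbf Y$ be the set of cosets $gH$, each regarded as a copy of the Cayley graph of the virtually cyclic group $H$. For distinct cosets define
\[\pr_{gH}(xH)=\bigcup_{y\in xH}g\rho(g^{-1}y\D).\]
This does not depend on the representative $g$, and is equivariant under $\Gamma$.

Every $y\in xH$ has the form $x\phi^jh$, with $h$ in a fixed finite subset of $H$. So by \eqref{eq:lip} and Lemmas~\ref{lem:H} and~\ref{lem:rho}, the set $\pr_{gH}(xH)$ lies within a uniformly bounded distance of the point $g\phi^{\pos_g(x\D)}$. This gives (P0). It also shows that each of the quantities
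\[d_{gH}(xH,yH)\qquad\text{and}\qquad\delta_g(x,y)=|\pos_g(x\D)-\pos_g(y\D)|\]
is bounded by a fixed affine function of the other. It therefore suffices to check (P1) and (P2) for $\delta$.

For (P1), let $gH$, $xH$ and $yH$ be distinct, with $\delta_g(x,y)\ge N+2$. By Lemma~\ref{lem:H}, some $i$ lies strictly between $\pos_g(y\D)$ and all the numbers $\pos_g(xP_j)$. By (A2), the grid $S=gP_i$ lies in $[xP_j,y\D]$ for every $j$. Applying (A3) with $j=\pos_x(S)\pm1$ gives $|\pos_x(y\D)-\pos_x(S)|\le1$. Lemma~\ref{lem:H} gives $|\pos_x(S)-\pos_x(g\D)|\le N$. Hence $\delta_x(g,y)\le N+1$, and by symmetry $\delta_y(g,x)\le N+1$.

For (P2), suppose that $\delta_g(x,y)\ge2$. Then $g\phi^i\D\in\Sep(x\D,y\D)$ for some $i$. By Proposition~\ref{prop:finite} and Lemma~\ref{lem:action}, this leaves finitely many possibilities for $gH$.

By Theorem~\ref{thm:BBF}, $\Gamma$ acts on a hyperbolic space containing the members of $\mathbf Y$. The space $Y=H$ is isometrically embedded, so $\phi$ is loxodromic. Fix $\varepsilon>0$, and suppose that $g$ moves both of the points $1$ and $\phi^m$ of $Y$ by at most $\varepsilon$. Then the nearest point projection of $gY$ to $Y$ contains points within $2\varepsilon$ of each of them. If $m$ is large in terms of $\varepsilon$, this forces $gY=Y$. So $g$ lies in the ball of radius $\varepsilon$ in $H$, which is finite. Thus $\phi$ is WPD.

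Finally, $\Gamma$ is not virtually cyclic, since it contains $F$ by \cite{Ol}. Hence $\Gamma$ is acylindrically hyperbolic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
An acylindrically hyperbolic group has a proper infinite hyperbolically embedded subgroup \cite[Theorem 1.2]{Osin}. It is therefore SQ-universal and has a non-trivial free normal subgroup \cite[Theorem 8.1]{DGO}. Its space of homogeneous quasimorphisms is infinite-dimensional by \cite{BF}.

The group $\out{\Tnr}$ is countable, so each of its quotients has only countably many finitely generated subgroups. There are $2^{\aleph_0}$ finitely generated groups up to isomorphism, so there are $2^{\aleph_0}$ normal subgroups. The properties in (a) pass to $\aut{\Tnr}$, which maps onto $\out{\Tnr}$.

An infinite normal subgroup of an acylindrically hyperbolic group is acylindrically hyperbolic \cite[Corollary 1.5]{Osin}. It is therefore SQ-universal, and a countable SQ-universal group is not simple.
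\end{proof}

The ordering of the cells enters through Lemma~\ref{lem:rigid}, so the argument says nothing about $\out{G_{n,r}}$. It also produces no generating set, and we have not been able to settle the following.

\begin{Question}\label{q:fg}
Is $\out{\Tnr}$ finitely generated for $n\ge3$?
\end{Question}

\begin{thebibliography}{99}
\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. 122 (2015), 1--64.
\bibitem{BF} M. Bestvina and K. Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. 6 (2002), 69--89.
\bibitem{BCMNO} C. Bleak, P. Cameron, Y. Maissel, A. Navas and F. Olukoya, \emph{The further chameleon groups of Richard Thompson and Graham Higman: automorphisms via dynamics for the Higman groups $G_{n,r}$}, arXiv:1605.09302.
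\bibitem{Brin} M. G. Brin, \emph{The chameleon groups of Richard J. Thompson: automorphisms and dynamics}, Publ. Math. Inst. Hautes \'Etudes Sci. 84 (1996), 5--33.
\bibitem{BG} M. G. Brin and F. Guzm\'an, \emph{Automorphisms of generalized Thompson groups}, J. Algebra 203 (1998), 285--348.
\bibitem{BLT} C. Bruce, X. Li and T. Takeishi, \emph{Boundary actions of outer automorphism groups of Thompson-like groups}, arXiv:2512.14324.
\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no. 1156.
\bibitem{FW} N. J. Fine and H. S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. 16 (1965), 109--114.
\bibitem{Golan} G. Golan, \emph{Higman--Thompson groups $F_n$ all the way down}, arXiv:2607.04038.
\bibitem{Hed} G. A. Hedlund, \emph{Endomorphisms and automorphisms of the shift dynamical system}, Math. Systems Theory 3 (1969), 320--375.
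\bibitem{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: hyperbolicity}, Invent. Math. 138 (1999), 103--149.
\bibitem{Ol} F. Olukoya, \emph{Automorphisms of the generalised Thompson groups $T_{n,r}$ and the $R_\infty$ property}, arXiv:1908.03816.
\bibitem{Ol2} F. Olukoya, \emph{An automata theoretic proof that $\out{T}\cong\Z/2\Z$ and some embedding results for $\out{V}$}, arXiv:2003.14372.
\bibitem{Osin} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016), 851--888.
\bibitem{Wh} J. H. C. Whitehead, \emph{On certain sets of elements in a free group}, Proc. London Math. Soc. (2) 41 (1936), 48--56.
\end{thebibliography}

\end{document}
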